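\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\dd}{\partial}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\PP}{\mathbb{P}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{example}[thm]{Example}
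\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Koszul Algebras of Small Deviation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13D02; Secondary 13C40, 16S37}
\keywords{Koszul algebra, deviation, syzygy, homotopy Lie algebra.}

\begin{abstract}
Let $R$ be a Koszul algebra of codimension $c$ defined by $c+d$ quadrics. For $d=1$, Mastroeni shows that $R$ arises from a Koszul algebra of codimension at most two by killing a regular sequence of quadrics. We prove such a structure theorem for every $d$ over an algebraically closed field of characteristic zero. If $R$ is a domain, the smaller algebra has codimension at most $2d$, which is optimal for all $d$. The bound is $3d$ for reduced algebras and $8d^{3/2}+5d$ in general. Over any field, we prove the sharp inequality $\reg R\geq c-d$. Both results rest on a bound for the rank of a nonminimal Koszul relation of an arbitrary ideal, which also shows that a Golod ideal of height $c$ needs at least $2c-1$ generators.
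\end{abstract}

\maketitle

\section{Introduction}

Let $R=S/I$ be a quotient of a standard graded polynomial ring $S$ over a field $k$. If $I$ has height $c$ and $g$ minimal generators, the \emph{deviation}
\[
d=g-c
\]
measures how far $R$ is from being a complete intersection. The ring $R$ is \emph{Koszul} when $\Tor_i^R(k,k)_j=0$ for $j\neq i$, and in that case $I$ is generated by quadrics. This paper concerns the restrictions that the Koszul property places on $R$ when $d$ is small compared to $c$.

Quadratic complete intersections are Koszul, but natural weakenings of the complete intersection condition do not suffice. Mastroeni, Schenck, and Stillman \cite{MSS1} construct quadratic Gorenstein rings of regularity three which are not Koszul, and their first example is built from a non-Koszul ring of deviation one. On the other hand, there is an easy way to make Koszul algebras of fixed deviation and large codimension: take any Koszul algebra, adjoin variables, and kill a regular sequence of quadrics. One would like to know whether this accounts for all of them.

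\begin{question}\label{q:main}
Is every Koszul algebra of deviation $d$ the quotient, by a regular sequence of quadrics, of a Koszul algebra whose codimension is bounded in terms of $d$? If so, what is the best bound?
\end{question}

Several classification theorems point toward an affirmative answer.
\begin{itemize}
\item If $R$ is Koszul and $d=1$, Mastroeni \cite{Mas} proves that $R$ is such a quotient of $S/I'$, where $I'$ is generated either by two quadrics with a common factor or by the maximal minors of a $2\times 3$ matrix of linear forms. The best bound is then $2$. This is the closest precedent for our work.
\item If $R$ is a quadratic Gorenstein ring with $\reg R=c-1$, then $d=2$ and $R$ is such a quotient of a ring defined by five Pfaffians \cite{MSS2}.
\item Koszul algebras with $g=4$ are classified in \cite{MM}, and Koszul licci ideals are studied in \cite{MMM}.
\end{itemize}
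Our main result treats all deviations at once and finds the best bound for the coordinate rings of projective varieties.

\begin{thm}\label{main}
Let $R=S/I$ be a Koszul algebra of deviation $d$ over an algebraically closed field of characteristic zero. Then $R=R'/(q_1,\dots,q_t)$, where $R'=S/I'$ is Koszul of deviation $d$, the $q_i$ are quadrics forming an $R'$-regular sequence, and:
\begin{enumerate}
\item[(a)] $\codim R'\leq 2d$ if $R$ is a domain;
\item[(b)] $\codim R'\leq 3d$ if $R$ has no nonzero nilpotent linear form, for instance if $R$ is reduced;
\item[(c)] $\codim R'\leq 8d^{3/2}+5d$ in all cases.
\end{enumerate}
The bound in \textup{(a)} is optimal for every $d$.
\end{thm}

Thus a Koszul variety of codimension $c$ lying on $g<3c/2$ independent quadrics is a complete intersection of at least $3c-2g$ quadrics inside a larger Koszul variety. Nothing of this kind holds for quadratic prime ideals in general, even when $d=1$ (Example \ref{ex:HU}).

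We also show in Theorem \ref{regularity} that every Koszul algebra over any field satisfies
\[
g+\reg R\geq 2c,
\]
and this is again sharp. The common source of these results is Theorem \ref{rank}: for any ideal of deviation $d$ in a regular local ring, a combination of Koszul relations which is not a minimal syzygy has rank at most $2d$. For a Koszul algebra, this produces an abelian subspace of codimension at most $2d$ in the degree two part of the homotopy Lie algebra. We then show that most of this subspace is central, and central elements correspond to regular quadrics.

Section \ref{background} collects what we need about homotopy Lie algebras. The rank and regularity bounds are proved in \S\ref{relations}, and Theorem \ref{main} is proved in \S\ref{splitting}. Examples follow in \S\ref{examples}.

\begin{notation}
Unless we say otherwise, $S$ is a standard graded polynomial ring over $k$, the ideal $I$ is graded and contains no linear forms, and $R=S/I$. The integers $g$, $c$, and $d$ are as above, and $\beta_{i,j}^S(R)=\dim_k\Tor_i^S(R,k)_j$. We write $W^*$ for the dual of a vector space $W$ and regard elements of $\bigwedge^2W$ as alternating forms on $W^*$. The codimension of an algebraic set is the least codimension of a component.
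\end{notation}

\section{Background on homotopy Lie algebras}\label{background}

In this section $R$ is Koszul. General references are \cite{Avr} for minimal models and homotopy Lie algebras and \cite{PP} for Koszul duality.

The \emph{minimal model} of $R$ is a DG algebra resolution $S[Y]\to R$ which is free as a strictly graded-commutative $S$-algebra on sets of variables $Y_i$ of homological degree $i\geq 1$. The Koszul property means that $Y_i$ has internal degree $i+1$; see \cite[\S3]{ACI}. In particular $kY_1\cong I_2$. The homology algebra of $k[Y]=k\otimes_SS[Y]$ is $\Tor^S(R,k)$.

For the rest of the section, let $k$ be algebraically closed of characteristic zero. The quadratic dual $A=R^!$ is the enveloping algebra of a graded Lie algebra $L=\bigoplus_{i\geq1}L_i$, the \emph{homotopy Lie algebra} of $R$. We view $L$ inside $A$, where it is generated by $L_1=S_1^*$ under the bracket $[x,y]=xy-(-1)^{|x||y|}yx$. The space $L_2$ is spanned by the squares $y^2=\frac12[y,y]$ with $y\in L_1$, and it is identified with $I_2^*$ by
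\[
\langle y^2,q\rangle=q(y)\qquad(q\in I_2).
\]
Hence the zero set of $I$ in the affine space $L_1$ is $X=\{a\in L_1\mid a^2=0\}$, and the map $u\mapsto[a,u]$ from $L_1$ to $L_2$ is the Jacobian matrix of $I$ at $a$. We will often use the identity
\begin{equation}\label{jacobi}
[y^2,u]=[y,[y,u]]\qquad(y\in L_1,\ u\in L).
\end{equation}

For a subspace $\fb\subseteq L_2$, set
\[
V(\fb)=\{y\in L_1\mid y^2\in\fb\}.
\]
This cone is cut out by $\codim\fb$ quadrics, and $X$ is cut out in it by $\dim\fb$ further quadrics. Therefore
\begin{equation}\label{heights}
c-\dim\fb\leq\codim V(\fb)\leq\codim\fb.
\end{equation}

The Chevalley-Eilenberg complex $C(L)$ is the free graded-commutative algebra on the spaces $L_{i+1}^*$, placed in homological degree $i$ and internal degree $i+1$, with differential dual to the bracket. Its homology in homological degree $i$ and internal degree $j$ is $\Ext_A^{j-i}(k,k)_j$. Koszul duality then says that $C(L)$ resolves $R$, so $C(L)$ is the minimal model $S[Y]$.

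\begin{lemma}\label{anisotropic}
If $x\in L$ is nonzero and homogeneous of odd degree at least three, then $x^2\neq0$.
\end{lemma}

\begin{proof}
Let $B$ be the enveloping algebra of $L_{\geq2}$. Since $C(L_{\geq2})=k[Y]$, the space $\Ext_B(k,k)\cong\Tor^S(R,k)$ is finite-dimensional, so $k$ has a free resolution of finite length over $B$. If $x^2=0$, then $kx$ is a Lie subalgebra, and $B$ is free over $k[x]/(x^2)$ by the Poincar\'e-Birkhoff-Witt theorem. But $k$ has infinite projective dimension over $k[x]/(x^2)$.
\end{proof}

Let $Z=\{z\in L_2\mid[z,L_1]=0\}$ be the degree two part of the center of $L$, and let $I'$ be the ideal generated by $Z^\perp\subseteq I_2$. We call $R'=S/I'$ the \emph{core} of $R$. The next statement is essentially due to L\"ofwall \cite{Lof}, and we include a proof for completeness.

\begin{prop}\label{core}
The core $R'$ is Koszul, and any $q_1,\dots,q_t\in I_2$ lifting a basis of $I_2/Z^\perp$ form an $R'$-regular sequence. In particular, $R'$ has deviation $d$ and codimension $c-\dim Z$.
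\end{prop}

\begin{proof}
The complex $C(L)$ is obtained from its subalgebra $C(L/Z)$ by adjoining $t$ exterior variables with boundaries $q_1,\dots,q_t$. Thus it is the tensor product over $S$ of $C(L/Z)$ with the Koszul complex $K(q_1,\dots,q_t;S)$.

Suppose that $F$ is a complex of finitely generated graded $S$-modules, that $q$ is a quadric, and that $F\otimes_SK(q;S)$ has no homology in positive degrees. By the long exact sequence, $q$ is injective on $H_0(F)$ and surjective on $H_i(F)$ for $i>0$. The latter modules vanish by Nakayama's lemma. Applying this $t$ times shows that $C(L/Z)$ resolves $H_0(C(L/Z))=R'$ and that the $q_i$ are $R'$-regular. The first fact says that the enveloping algebra of $L/Z$ is Koszul with Ext algebra $R'$, so $R'$ is Koszul as well.
\end{proof}

\section{Nonminimal Koszul relations}\label{relations}

We begin in greater generality. Let $(S,\fm,k)$ be a regular local ring, let $I\subseteq\fm^2$ be any ideal, and define $R$, $g$, $c$, and $d$ as before. Everything below applies to graded ideals after localizing at the irrelevant ideal. Since $\Tor_1^S(R,k)=I/\fm I$, multiplication in the Tor algebra defines a subspace
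\[
\cK=\ker\Big(\textstyle\bigwedge^2(I/\fm I)\longrightarrow\Tor_2^S(R,k)\Big).
\]
Its elements are the combinations of Koszul relations on the generators of $I$ which fail to be minimal syzygies.

\begin{thm}\label{rank}
Every alternating form $\eta\in\cK$ has rank at most $2d$.
\end{thm}

\begin{proof}
By prime avoidance, $I$ has minimal generators $f_1,\dots,f_g$ such that $f_1,\dots,f_c$ is a regular sequence. Set $Q=S/(f_1,\dots,f_c)$, and let $\mathbf{x}$ be a regular system of parameters of $S$. Consider the Koszul complexes
\[
E=K(f_1,\dots,f_g,\mathbf{x};S),\qquad\bar E=K(f_{c+1},\dots,f_g,\mathbf{x};Q),
\]
and write $e_j$ for the exterior variable with $\dd e_j=f_j$. There are natural surjections of DG algebras
\[
\textstyle\bigwedge(I/\fm I)\xleftarrow{\ \pi\ }E\xrightarrow{\ \rho\ }\bar E\xrightarrow{\ \tau\ }K(\mathbf{x};R),
\]
where the algebra on the left has zero differential. The maps $\pi$ and $\rho$ are quasi-isomorphisms because $\mathbf{x}$ and $f_1,\dots,f_c$ are regular sequences. The composite $H(\tau\rho)H(\pi)^{-1}$ is the natural algebra map $\bigwedge(I/\fm I)\to\Tor^S(R,k)$.

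Choose a cycle $\gamma\in E_2$ with $\pi(\gamma)=\eta$. We may alter $\gamma$ by boundaries without changing $\pi(\gamma)$. Since $\eta\in\cK$ and $\tau\rho$ is surjective, we can arrange that $\tau\rho(\gamma)=0$. This means that
\[
\rho(\gamma)=\sum_{j=c+1}^g(e_j\alpha_j+f_j\beta_j)
\]
for some $\alpha_j\in\bar E_1$ and $\beta_j\in\bar E_2$. Now $\dd(e_j\beta_j)=f_j\beta_j-e_j\dd\beta_j$. Subtracting from $\gamma$ the boundary of a lift of $\sum e_j\beta_j$, we obtain
\begin{equation}\label{short}
\rho(\gamma)=\sum_{j=c+1}^ge_j(\alpha_j+\dd\beta_j),
\end{equation}
a sum of $d$ decomposable elements.

Recall that if an element $\gamma$ of degree two in an exterior algebra is written as a sum of decomposable elements, its divided power $\gamma^{(m)}$ is the $m$-th elementary symmetric function of the summands. Divided powers commute with $\pi$ and $\rho$, and $\dd\gamma^{(m)}=\gamma^{(m-1)}\dd\gamma$. So $\gamma^{(d+1)}$ is a cycle, and $\rho(\gamma^{(d+1)})=0$ by \eqref{short}. As $\rho$ is a quasi-isomorphism, $\gamma^{(d+1)}$ is a boundary, and hence $\eta^{(d+1)}=\pi(\gamma^{(d+1)})=0$. Writing $\eta$ in a symplectic basis shows that its rank is at most $2d$.
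\end{proof}

\begin{cor}
If the product of any two elements of $\Tor_1^S(R,k)$ is zero, then $g\geq2c-1$. In particular, this holds when $R$ is Golod.
\end{cor}

\begin{proof}
Here $\cK=\bigwedge^2(I/\fm I)$ contains a form of rank at least $g-1$, so $g-1\leq2(g-c)$.
\end{proof}

The next consequence uses the classical argument by which Duflo and Vergne \cite{DV} show that a generic coadjoint stabilizer is abelian.

\begin{cor}\label{isotropic}
Assume that $k$ is infinite. Let $\eta\in\cK$ have the largest possible rank $2s$, and let $\fa\subseteq(I/\fm I)^*$ be its radical. Then $\codim\fa=2s\leq2d$, and every form in $\cK$ vanishes on $\fa\times\fa$.
\end{cor}

\begin{proof}
Let $W$ be a complement of $\fa$, let $z,z'\in\fa$ be independent, and let $\eta'\in\cK$. By maximality of the rank, the Pfaffian of $\eta+\lambda\eta'$ on $W\oplus kz\oplus kz'$ vanishes for all $\lambda\in k$. Up to sign, its coefficient of $\lambda$ is $\eta'(z,z')$ times the nonzero Pfaffian of $\eta$ on $W$.
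\end{proof}

We now return to the graded setting.

\begin{thm}\label{regularity}
If $R$ is a Koszul algebra over any field, then
\[
\beta^S_{i,2i}(R)\geq\binom{c-d}{i}\qquad\text{for }0\leq i\leq c-d.
\]
In particular, $\reg R\geq c-d=2c-g$.
\end{thm}

\begin{proof}
We may assume that $k$ is infinite. We use the description of the diagonal of the Tor algebra from \cite{ACI} and \cite{BHI}:
\begin{equation}\label{diagonal}
\bigoplus_i\Tor_i^S(R,k)_{2i}\cong\textstyle\bigwedge(I_2)/(\cK).
\end{equation}
To see this, note that the internal degree of a monomial in $k[Y]$ exceeds its homological degree by its number of factors. So the part of internal degree $2i$ vanishes below homological degree $i$ and equals $\bigwedge^i(kY_1)$ in degree $i$. In degree $i+1$ it is spanned by $Y_3Y_1^{i-2}$ and $Y_2^2Y_1^{i-3}$. The variables in $Y_1$ and $Y_2$ are cycles of $k[Y]$ for degree reasons. Hence the left side of \eqref{diagonal} is $\bigwedge(kY_1)/(\dd Y_3)$, and the case $i=2$ gives
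\begin{equation}\label{K}
\cK=\dd(kY_3).
\end{equation}

For $\fa$ as in Corollary \ref{isotropic}, the surjective restriction map $\bigwedge(I_2)\to\bigwedge(\fa^*)$ kills $\cK$. Since $\dim\fa\geq g-2d=c-d$, the result follows from \eqref{diagonal}.
\end{proof}

\begin{rmk}
For $d=1$, the inequality $\reg R\geq c-1$ can be read off from Mastroeni's classification. It is this obstruction which shows in \cite[\S4.1]{MSS1} that the almost complete intersections of codimension four and regularity two used there are not Koszul.
\end{rmk}

\section{Splitting off regular quadrics}\label{splitting}

Throughout this section, $R$ is Koszul and $k$ is algebraically closed of characteristic zero. By Proposition \ref{core}, Theorem \ref{main} amounts to upper bounds on $c-\dim Z$.

Because $kY_3=L_4^*$ and the differential is dual to the bracket, \eqref{K} says that $\cK$ consists exactly of the forms
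\[
\eta_\zeta(z,z')=\zeta([z,z'])\qquad(\zeta\in L_4^*)
\]
on $L_2$. Fix $s\leq d$ and $\fa\subseteq L_2$ as in Corollary \ref{isotropic}. Then
\[
[\fa,\fa]=0,\qquad\codim\fa=2s,
\]
and every $\eta_\zeta$ has rank at most $2s$. The polynomial ring $P=\Sym(\fa)$ therefore acts on $L$ by $z\cdot x=[z,x]$. Let $M=P\cdot L_1$, a finitely generated $P$-module, and consider the subspace
\[
\fn=\fa\cap\sqrt{\ann_PM}=\{z\in\fa\mid(\ad z)^NL_1=0\text{ for some }N\}.
\]
The first lemma below detects elements of $\fn$ by their action on a single vector. The second passes from nilpotence to commutation.

\begin{lemma}\label{general}
Let $\Sigma\subseteq L_1$ be an irreducible variety spanning $L_1$. For all $u$ in a dense open subset of $\Sigma$, every $z\in\fa$ such that $(\ad z)^Nu=0$ for some $N$ belongs to $\fn$.
\end{lemma}

\begin{proof}
For each of the finitely many minimal primes $\fp$ of $\ann_PM$, the kernel of $L_1\to M_\fp$ is a proper subspace of $L_1$, so it does not contain $\Sigma$. Take $u\in\Sigma$ outside all of these kernels. If a power of $z$ kills $u$, then $z$ lies in every such $\fp$.
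\end{proof}

\begin{lemma}\label{commute}
If $z\in\fn$ and $y\in V(\fa)$, then $[z,y]=0$. In particular, $\fn\subseteq Z$ whenever $X$ spans $L_1$.
\end{lemma}

\begin{proof}
The map $\delta=\ad z$ is an even derivation of $A$. For $v\in L_1$ with $\delta^{N+1}v=0$, the Leibniz rule gives
\begin{equation}\label{leibniz}
\delta^{2N}(v^2)=\binom{2N}{N}(\delta^Nv)^2.
\end{equation}
Suppose that $\delta y\neq0$, and let $N\geq1$ be largest with $\delta^Ny\neq0$. Since $y^2\in\fa$, we have $\delta(y^2)=0$. Then $(\delta^Ny)^2=0$ by \eqref{leibniz}, contradicting Lemma \ref{anisotropic}. The last assertion holds because $X\subseteq V(\fa)$.
\end{proof}

\subsection{Domains}

Part (a) of Theorem \ref{main} is a special case of the following.

\begin{thm}\label{domain}
Suppose that the scheme defined by $I$ is generically reduced along an irreducible component $X_0$ of $X$ which spans $L_1$. Then $c-\dim Z\leq2d$.
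\end{thm}

\begin{proof}
Let $a\in X_0$ be general. The scheme is smooth at $a$, so the image $[a,L_1]$ of the Jacobian has dimension $\codim X_0\geq c$. Thus
\[
\dim(\fa\cap[a,L_1])\geq c-2d.
\]
By \eqref{jacobi}, we have $[a,[a,u]]=[a^2,u]=0$ for all $u\in L_1$, so every element of this intersection commutes with $a$. Lemma \ref{general} with $\Sigma=X_0$ shows that the intersection lies in $\fn$, and $\fn\subseteq Z$ by Lemma \ref{commute}.
\end{proof}

\subsection{Reduced algebras}

When every component of $X$ lies in a hyperplane, we can no longer test nilpotence at a point of $X$. We look for elements of $\fn$ among squares instead. The next proposition needs no hypothesis on $X$.

\begin{prop}\label{squares}
We have $\codim V(\fn)\leq3s$. Consequently $\dim\fn\geq c-3d$ and $\codim\fn\leq4d$.
\end{prop}

\begin{proof}
The last two inequalities follow from the first and \eqref{heights}. Suppose the first fails. Then there is a linear subspace $U\subseteq L_1$ of dimension $3s+1$ with $U\cap V(\fn)=0$. Let $\Gamma\subseteq\PP(U)$ be the projective algebraic set of all $[y]$ with $y^2\in\fa$. Partition $\Gamma$ into finitely many irreducible locally closed sets $\Sigma$, on each of which $\dim[y^2,L_2]$ has a constant value $r_\Sigma$. We claim that
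\begin{equation}\label{strata}
\dim\Sigma<r_\Sigma.
\end{equation}

Let $\fb\subseteq\fa$ be the span of the squares $y^2$ for $[y]$ in the closure $\overline\Sigma$. Let $T\subseteq L$ be the $P$-submodule of elements killed by a power of the ideal $\fb P$. By the Leibniz rule, $T$ is a graded Lie subalgebra. Let $M'\subseteq L/T$ be the $P$-submodule generated by the images of $L_1$ and $L_2$. No nonzero element of $M'$ is killed by $\fb$, so each of the finitely many associated primes of $M'$ meets $\fb$ in a proper subspace. Since $\Sigma$ is irreducible and its squares span $\fb$, the element $y^2$ is a nonzerodivisor on $M'$ for general $[y]\in\Sigma$.

This has two consequences. First, $r_\Sigma\geq\dim L_2/T_2$. Second, $[y^2,y]=0$ forces $y\in T_1$ for general $[y]\in\Sigma$, and hence for all $[y]\in\overline\Sigma$.

Now fix a general $u\in L_1$. The condition $[y,u]\in T_2$ consists of $\dim L_2/T_2$ linear equations in $y$. If \eqref{strata} fails, these equations have a solution $[y]\in\overline\Sigma$. Then $[y^2,u]=[y,[y,u]]$ lies in $T$. As $y^2\in\fb$, a power of $\ad(y^2)$ kills $u$, and Lemma \ref{general} applied to the variety $L_1$ gives $y^2\in\fn$. This contradicts the choice of $U$ and proves \eqref{strata}.

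The pairs $([y],\zeta)\in\Sigma\times L_4^*$ with $y^2\in\rad\eta_\zeta$ form a variety of dimension $\dim\Sigma+\dim L_4-r_\Sigma$, which is less than $\dim L_4$ by \eqref{strata}. We can therefore choose $\zeta$ so that $y^2\notin\rad\eta_\zeta$ for all $[y]\in\Gamma$. In other words,
\[
U\cap V(\fa\cap\rad\eta_\zeta)=0.
\]
However, $\fa$ is isotropic for $\eta_\zeta$, which has rank at most $2s$. So $\fa\cap\rad\eta_\zeta$ has codimension at most $s$ in $\fa$, and at most $3s$ in $L_2$. At most $3s$ quadrics on the $(3s+1)$-dimensional space $U$ have a nonzero common zero, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\textup{(b)}]
If $R$ has no nonzero nilpotent linear form, then $X$ spans $L_1$ by the Nullstellensatz. Hence $\fn\subseteq Z$ by Lemma \ref{commute}, and $\dim Z\geq c-3d$ by Proposition \ref{squares}.
\end{proof}

\subsection{Arbitrary Koszul algebras}

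In general, an element of $L_2$ can act nilpotently on $L_1$ without being central (Example \ref{ex:nilpotent}). We deal with this by imposing further linear conditions, whose number is controlled by the following lemma.

\begin{lemma}\label{tangents}
If $\fb\subseteq L_2$ is a subspace of codimension at most $\binom{j+1}{2}$, then there are $u_1,\dots,u_j\in L_1$ such that $L_2=\fb+\sum_{i=1}^j[u_i,L_1]$.
\end{lemma}

\begin{proof}
We use induction on $j$, and we may assume that $\fb\neq L_2$. Let $\varphi:L_1\to L_2/\fb$ be the squaring map, and let $e\geq1$ be the dimension of the closure of its image. For general $u\in L_1$, we have $\varphi(u)\neq0$, and the differential $[u,-]$ of $\varphi$ at $u$ has rank $e$. It suffices to show that $\fb+[u,L_1]$ has codimension at most $\binom j2$.

This is clear if $e\geq j$. If $e<j$, choose an $e$-dimensional subspace $W$ containing $u$ on which the differential is injective. This is possible because the differential sends $u$ to $2\varphi(u)$. Then $\varphi(W)$ and $\varphi(L_1)$ have the same closure, so $\varphi(W)$ spans $L_2/\fb$. Thus $\codim\fb\leq\binom{e+1}{2}\leq\binom j2$.
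\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\textup{(c)}]
Let $j\geq0$ be least with $\binom{j+1}{2}\geq2s$. If $j>0$, then $j(j-1)\leq4d-1$, so in any case $j\leq2\sqrt d+\frac12$. Choose $u_1,\dots,u_j$ as in Lemma \ref{tangents} for $\fb=\fa$, and set
\[
V=\{y\in V(\fn)\mid[y,u_i]\in\fn\text{ for }1\leq i\leq j\}.
\]
By Proposition \ref{squares}, this cone has codimension at most $3d+4dj\leq8d^{3/2}+5d$. In view of \eqref{heights}, it remains to prove that $V\subseteq V(Z)$.

Let $y\in V$ and $\delta=\ad(y^2)$. Lemma \ref{commute} shows that $[y,u_i]$ commutes with $y$, so $\delta u_i=0$ by \eqref{jacobi}. Suppose that $\delta L_1\neq0$. Since $y^2\in\fn$, there is a largest $N\geq1$ with $\delta^NL_1\neq0$. For all $v\in L_1$ we have
\[
\delta^{2N}[u_i,v]=[u_i,\delta^{2N}v]=0,
\]
and also $\delta\fa=0$. Hence $\delta^{2N}L_2=0$. Now \eqref{leibniz} gives $(\delta^Nv)^2=0$ for every $v\in L_1$, contradicting Lemma \ref{anisotropic}. Therefore $y^2\in Z$.
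\end{proof}

\subsection{Numerical consequences}

Avramov, Conca, and Iyengar \cite{ACI} ask whether the total Betti numbers of a Koszul algebra always satisfy
\begin{equation}\label{taylor}
\beta_i^S(R)\leq\binom gi.
\end{equation}

\begin{cor}\label{numerical}
Fix $d\geq0$.
\begin{enumerate}
\item[(a)] If $R$ is a Koszul domain of deviation $d$ and codimension $c\geq2d$, then $(1+x)^{c-2d}$ divides the $h$-polynomial $h_R(x)$, and $2^{c-2d}$ divides the multiplicity of $R$.
\item[(b)] If \eqref{taylor} holds for Koszul domains of deviation $d$ with $g\leq3d$, then it holds for all Koszul domains of deviation $d$.
\item[(c)] Every Koszul Gorenstein domain of deviation $d$ is the quotient of a Koszul Gorenstein domain of codimension at most $2d$ by a regular sequence of quadrics.
\end{enumerate}
\end{cor}

\begin{proof}
The minimal free resolution of $R$ is the tensor product of that of its core $R'$ with the Koszul complex on $q_1,\dots,q_t$. Hence $h_R(x)=(1+x)^th_{R'}(x)$, and \eqref{taylor} for $R'$ implies \eqref{taylor} for $R$ by Vandermonde's identity. A standard graded algebra is a domain, or is Gorenstein, whenever its quotient by a homogeneous regular sequence is. All three statements now follow from Theorem \ref{main}(a).
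\end{proof}

\section{Examples}\label{examples}

\begin{example}\label{ex:sharp}
Let $B$ be the ring defined by the maximal minors of a generic $2\times3$ matrix. It is a Koszul domain with Betti table
\[
\begin{array}{r|ccc}
&0&1&2\\\hline
0&1&\text{--}&\text{--}\\
1&\text{--}&3&2
\end{array}
\]
The tensor power $R=B^{\otimes d}$ is a Koszul domain with $c=2d$, $g=3d$, and $\reg R=d$. Its multiplicity $3^d$ is odd, so $R$ is not the quotient of any standard graded algebra by a regular quadric. This shows that Theorem \ref{main}(a) is optimal and completes the proof of that theorem.

Each factor contributes a form of rank two to $\cK$, and the sum of these forms has rank $2d$. So Theorem \ref{rank} is sharp. Tensoring $R$ with quadric hypersurfaces shows that $\reg R=c-d$ is attained for every pair with $c\geq2d$.
\end{example}

\begin{example}\label{ex:HU}
Quadratic generation is not enough in Theorem \ref{main}. Let $m\geq5$ be odd, let $\Phi$ be a generic alternating $m\times m$ matrix, and let $q_1,\dots,q_m$ be the entries of $\Phi\mathbf{y}$ for a column $\mathbf{y}$ of new variables. They generate a Huneke-Ulrich almost complete intersection $I$, which is perfect of height $m-1$; see \cite{Kus}. Away from the locus $\mathbf{y}=0$, which has codimension $m$, the scheme defined by $I$ is a vector bundle over $k^m\setminus\{0\}$. Hence $I$ is prime.

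If $I=I'+(q)$ with $q$ a quadric regular on $S/I'$, then $q$ has coefficient zero in every linear syzygy. But the syzygy $\sum y_iq_i=0$ has $m$ linearly independent coefficients with respect to every basis of $I_2$. So no regular quadric splits off, although $d=1$ and $c$ is arbitrarily large.
\end{example}

\begin{example}\label{ex:nilpotent}
Let $S=k[w,x_0,\dots,x_3]$, and let $I$ be generated by
\[
w^2,\qquad x_0^2-wx_2,\qquad x_1x_2-wx_3,
\]
and the eight monomials $x_ix_j$ other than $x_0^2$ and $x_1x_2$. These quadrics form a reverse lexicographic Gr\"obner basis when $w$ is the smallest variable, so $R$ is Koszul. In terms of the dual basis $\omega,\xi_0,\dots,\xi_3$ of $L_1$, we have
\[
[\omega,\xi_0]=[\omega,\xi_1]=0,\qquad[\omega,\xi_2]=-\xi_0^2,\qquad[\omega,\xi_3]=-[\xi_1,\xi_2].
\]
Thus $z=\omega^2$ satisfies $(\ad z)^2L_1=0$. However, the linear syzygy
\[
x_1(x_0^2-wx_2)-x_0(x_0x_1)+w(x_1x_2-wx_3)+x_3(w^2)=0
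\]
does not lie in $S_1\otimes z^\perp$, so $z$ is not central by Proposition \ref{core}.
\end{example}

\section{Future Directions}

We have found the best bound in Question \ref{q:main} only under the hypothesis of Theorem \ref{domain}. We know of no Koszul algebra whose core has codimension greater than $2d$, and it would be interesting to decide whether parts (b) and (c) of Theorem \ref{main} can be improved to $2d$. Positive characteristic also remains to be treated. The results of \S\ref{relations} hold there, but the binomial coefficient in \eqref{leibniz} can vanish.

Example \ref{ex:sharp} suggests a finer statement. Its tensor factors satisfy $g=2c-1$, and one may ask whether every Koszul domain with $g\leq2c-2$ is a Tor-independent tensor product over $S$ of two Koszul algebras defined by fewer quadrics. Finally, we do not prove \eqref{taylor}. For each fixed deviation, Theorem \ref{main} reduces it to algebras with an explicitly bounded number of equations.

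\end{document}
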